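\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=(\roman*)}
\numberwithin{equation}{section}

\newtheorem{theoA}{Theorem}
\renewcommand{\thetheoA}{\Alph{theoA}}
\newtheorem{corA}[theoA]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{conj}[lem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defin}[lem]{Definition}
\newtheorem{rmk}[lem]{Remark}

\DeclareMathOperator{\irr}{Irr}
\DeclareMathOperator{\bl}{bl}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\newcommand{\n}{\mathbf N}
\newcommand{\ce}{\mathbf C}
\newcommand{\z}{\mathbf Z}
\newcommand{\Op}{\mathbf O}
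\newcommand{\C}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\bU}{\mathbb U}
\newcommand{\ft}{\mathfrak t}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title{\bf A block-by-block reduction of the\\ Character Triple Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rossi proved that the Character Triple Conjecture holds for a finite group if it holds for all blocks of all covering groups of all its simple sections. We show that, for a given block and character defect, one only needs the quasi-simple blocks whose defect groups embed in the given one modulo centres, and only up to the given defect and height. We also show that a single component on which the block has non-central defect is enough, together with the centralisers of its outer $p$-automorphisms. As a consequence, the conjecture holds for every $2$-block lying over a block of a subnormal subgroup with non-central abelian defect groups and, at odd primes, for every block lying over a block of non-central defect of a sporadic component.
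\end{abstract}

\tableofcontents

\section{Introduction}

Dade's Conjecture \cite{Dad92,Dad94} expresses the number of characters of a given defect in a $p$-block as an alternating sum over chains of $p$-subgroups. Sp\"ath \cite{Spa17} strengthened it to the Character Triple Conjecture, which asks for equivariant bijections that respect Clifford theory and block induction. She showed that this statement for quasi-simple groups implies Dade's Projective Conjecture. Building on Robinson's cancellation theorems \cite{Rob02}, Rossi \cite[Theorem A]{Ros24} then proved that the Character Triple Conjecture itself holds for a finite group $G$ if it holds for every covering group of every non-abelian simple group involved in $G$.

The hypothesis of Rossi's theorem does not depend on the block. To treat one block of $G$ and one defect, it requires all blocks, all defects and all simple sections. Our first result keeps only the quasi-simple cases that are no larger than the case at hand. The conjecture, recalled in Section \ref{sec:conj}, concerns a triple $(B,Z,d)$, where $B$ is a $p$-block, $Z$ is a central $p$-subgroup strictly contained in the defect groups of $B$, and $d\geq0$.

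\begin{theoA}\label{thm:A}
Let $B$ be a $p$-block of a finite group $G$ with defect group $D$, let $Z<D$ be central in $G$, and let $d\geq 0$. Suppose that the Character Triple Conjecture holds for $(c,\Op_p(X),d')$ whenever $X$ is a covering group of a non-abelian simple group involved in $G$, $c$ is a $p$-block of $X$ with defect group $Q>\Op_p(X)$, and
\begin{enumerate}
\item $Q/\Op_p(X)$ is isomorphic to a subgroup of $D/Z$;
\item $p^{d'}/|\Op_p(X)|\leq p^d/|Z|$;
\item $|Q|/p^{d'}\leq |D|/p^d$.
\end{enumerate}
Then it holds for $(B,Z,d)$.
\end{theoA}

Condition (ii) bounds the defect and condition (iii) bounds the height. Omitting (i)--(iii) gives Rossi's theorem. The height zero part of the conjecture corresponds to the inductive Alperin--McKay condition (see \cite{Ros23}), whose reduction is due to Navarro and Sp\"ath \cite{NS14}. Theorem \ref{thm:A} gives a reduction for every bound on the height.

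Our second result reduces the number of simple groups to one. Call a non-abelian simple group $S$ \emph{$p$-good} if the conjecture holds at $p$ for all covering groups of $S$, and for all central extensions of $\ce_S(E)$ whenever $1\neq E\leq\Aut(S)$ is an elementary abelian $p$-group with $E\cap\Inn(S)=1$. The second requirement is empty if $p\nmid|\Out(S)|$.

\begin{theoA}\label{thm:B}
Let $G$, $B$, $D$ and $Z$ be as in Theorem \ref{thm:A}. The Character Triple Conjecture holds for $(B,Z,d)$ and all $d$ if either
\begin{enumerate}
\item $G$ has a component $X$ such that $D\cap X\nleq Z$ and $X/\z(X)$ is $p$-good; or
\item $B$ is the principal block and $G/\Op_{p'}(G)Z$ has a subnormal subgroup that is $p$-good or has order $p$.
\end{enumerate}
\end{theoA}

Nothing is assumed here about the other composition factors of $G$. Known cases of the conjecture can therefore be applied to groups with arbitrary further sections.

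\begin{corA}\label{cor:C}
Let $G$, $B$, $D$ and $Z$ be as in Theorem \ref{thm:A}. The Character Triple Conjecture holds for $(B,Z,d)$ and all $d$ in each of the following cases:
\begin{enumerate}
\item $p=2$, and $G$ has a subnormal subgroup $X$ such that $D\cap X$ is abelian and $D\cap X\nleq Z$;
\item $p$ is odd, and $G$ has a component $X$ such that $X/\z(X)$ is sporadic and $D\cap X\nleq Z$;
\item $p$ is odd, $B$ is principal, and all non-abelian composition factors of $G$ of order divisible by $p$ are sporadic.
\end{enumerate}
\end{corA}

The cases $X=G$ of (i) and (ii) are due to Rossi \cite{Ros23} and Sp\"ath \cite[Theorem 9.2]{Spa17}, and we use both. To obtain (ii) from \cite{Ros24} for the wreath product of the Monster with a group $H$, one would first need the conjecture for all simple sections of the Monster and of $H$.

We do not prove the Character Triple Conjecture in general, and we have not been able to remove the centralisers $\ce_S(E)$ from Theorem \ref{thm:B}. Remark \ref{rmk:limits} shows what removing them would involve.

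Several other results are related to ours. Eaton and Robinson \cite{ER02} studied minimal counterexamples to Dade's Projective Conjecture. For Alperin's weight conjecture, a reduction relative to a class of defect groups appears in \cite{Spa13}. Galois refinements of the weight conjecture and of the Alperin--McKay conjecture are reduced to simple groups in \cite{FFZ25} and \cite{Che26}. The preprint \cite{OAI26} gives a proof of the numerical blockwise weight conjecture. That count does not distinguish character defects, and we do not use it.

In Section \ref{sec:conj} we express the conjecture as the vanishing of a linear function on one element of a Burnside ring, in the spirit of Th\'evenaz \cite{The92}. In Section \ref{sec:normal} we use Dade's product chains \cite[Sections 3--4]{Dad94} to pass from $G$ to subgroups of a normal subgroup. This is the main step. It replaces the cancellation theorem of \cite{Ros24}, and the quotient by the normal subgroup disappears from the induction. Sections \ref{sec:products} and \ref{sec:fong} treat central products and Fong's reductions, and Section \ref{sec:reduction} contains the proofs of the results above. The only result of \cite{Ros24} that we use is Theorem \ref{thm:nilpotent} on nilpotent blocks.

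\section{The conjecture}\label{sec:conj}

\subsection{Notation}

We fix a prime $p$ and follow \cite{Nav98} for blocks and \cite[Chapters 5 and 10]{Nav18} for projective representations. Let $\cO$ be the localisation of the ring of algebraic integers at a maximal ideal containing $p$, and let ${}^*:\cO\to k$ be its residue map. Every complex representation of a finite group can be realised over $\cO$. We write $\bU$ for the group of complex roots of unity and $v$ for the $p$-adic valuation, and we put $v(G)=v(|G|)$. The defect of $\vartheta\in\irr(G)$ is $d(\vartheta)=v(G)-v(\vartheta(1))$. A block $B$ with defect group $D$ has defect $d(B)=v(D)$.

We identify a block $B$ with its idempotent in $kG$ and denote its central character by $\lambda_B$. We also write $\lambda_\vartheta=\lambda_{\bl(\vartheta)}$. The sum of the elements of a set $C$ is $C^+$, the truncation of $z\in kG$ to a subgroup $H$ is $z|_H$, and $\Br_Q$ is the Brauer homomorphism. We use the following standard facts freely.

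\begin{itemize}
\item If $Q$ is a $p$-group and $Q\ce_G(Q)\leq M\leq\n_G(Q)$, then $b^G$ is defined for each block $b$ of $M$ and has central character $\lambda_b\circ\Br_Q$. Each defect group of $b$ lies in one of $b^G$.
\item If $N\unlhd G$, the defect groups of the blocks of $N$ covered by $B$ are the groups $D\cap N$, where $D$ runs over the defect groups of $B$. If $G/N$ is a $p$-group, each block $b$ of $N$ is covered by a unique block. When $b$ is invariant, this block is the idempotent $b$ and its defect groups supplement $N$.
\item A block of a central product covers one block of each factor, and its defect groups are the products of theirs.
\end{itemize}

\subsection{Block isomorphisms and types}

Let $G\unlhd A$ be finite groups. An \emph{$(A,G)$-pair} is a pair $(H,\vartheta)$ such that $\ce_A(G)\leq H\leq A$, $A=GH$, and $\vartheta\in\irr(H\cap G)$ is $H$-invariant. We identify $H/(H\cap G)$ with $A/G$.

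Let $(H_1,\vartheta_1)$ and $(H_2,\vartheta_2)$ be $(A,G)$-pairs such that
\begin{equation}\label{eq:cent}
\ce_A(Q_i)\leq H_i\quad\text{for some defect group $Q_i$ of $\bl(\vartheta_i)$}\qquad(i=1,2).
\end{equation}
By \cite[Definition 3.6]{Spa17}, the relation $(H_1,H_1\cap G,\vartheta_1)\sim_G(H_2,H_2\cap G,\vartheta_2)$ means that there are projective representations $\cP_i$ of $H_i$ associated with $\vartheta_i$ with the following properties. They have the same factor set $\alpha$ on $A/G$ and take the same scalars on $\ce_A(G)$. Moreover, for $G\leq J\leq A$ and each irreducible projective representation $\cQ$ of $J/G$ with factor set $\alpha^{-1}$, the blocks of the two representations $\cQ\otimes\cP_i$ of $J\cap H_i$ induce to the same block of $J$.

It will be convenient to have an invariant of a single pair that detects this relation. Given an $(A,G)$-pair $(H,\vartheta)$, choose an associated projective representation $\cP$ with entries in $\cO$ and with a $\bU$-valued factor set $\alpha$. By Schur's lemma there are scalars with
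\[
\cP(x)=\zeta(x)I\quad(x\in\ce_A(G)),\qquad \sum_{x\in C\cap H}\cP(x)=\omega(C)I,
\]
where $C$ runs over the orbits of $G$ on $A$ by conjugation. Each such orbit lies in one coset of $G$. Up to similarity, any other choice of $\cP$ is $\epsilon\cP$ for a function $\epsilon:A/G\to\bU$ with $\epsilon(1)=1$. This replaces $(\alpha,\zeta,\omega^*)$ by $(\alpha\,\partial\epsilon,\epsilon\zeta,\epsilon^*\omega^*)$.

\begin{defin}
The \emph{type} of $(H,\vartheta)$ is the class of $(\alpha,\zeta,\omega^*)$ under these changes. It \emph{lies over} a block $B$ of $G$ if $\omega^*(C)=\lambda_B(C^+)$ for all classes $C$ of $G$, that is, if $\bl(\vartheta)^G=B$.
\end{defin}

Pairs that are $G$-conjugate have the same type. The next lemma is the class sum criterion of \cite{NS14,Spa17}.

\begin{lem}\label{lem:criterion}
Two $(A,G)$-pairs satisfying \eqref{eq:cent} are related by $\sim_G$ if and only if they have the same type.
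\end{lem}

\begin{proof}
In the definition of $\sim_G$ we may rescale both $\cP_i$ by one function, and so assume that $\alpha$ is $\bU$-valued. Realise $\cQ$ over $\cO$. For a class $C_0$ of $J$, the element $(C_0\cap H_i)^+$ acts in $\cQ\otimes\cP_i$ as the scalar $\sum_{C\subseteq C_0}\omega_i(C)\cQ(C)_{11}$, where $C$ runs over $G$-orbits and $\cQ(C)$ is the value of $\cQ$ on the coset containing $C$. Hence $\omega_1^*=\omega_2^*$ implies the condition on blocks. For the converse take $J=G\langle x\rangle$ with $x\in C$. Then $C$ is a class of $J$ and $\cQ$ has degree one, so $\omega_1^*(C)=\omega_2^*(C)$.
\end{proof}

Call $(H,\vartheta)$ \emph{local} if $H$ has a normal $p$-subgroup $Q\leq G$ with $\ce_A(Q)\leq H$. A local pair satisfies \eqref{eq:cent}, and its type lies over some block.

\begin{lem}\label{lem:orbits}
Let $(H,\vartheta)$ be a local $(A,G)$-pair whose type lies over $B$. If $x\in A$ and $\omega^*(x^G)\neq0$, then $\ce_G(x)$ contains a defect group of $B$.
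\end{lem}

\begin{proof}
Let $\cP_0$ be the restriction of $\cP^*$ to its non-zero space of $Q$-fixed points. It is constant on the orbits of $Q$ on $H$ by conjugation, so $\omega^*(C)I=\cP_0(\Br_Q(C^+))$ for all $C$. Take $C=x^G$, and let $m$ be the order of $xG$. Then $(C^+)^m\in\z(kG)$, and $\lambda_B((C^+)^m)$ is a non-zero multiple of $\omega^*(C)^m$. If $P$ is a Sylow $p$-subgroup of $\ce_G(x)$, then $C^+$ lies in the ideal $\Tr_P^G((kA)^P)$ of $(kA)^G$. So $\lambda_B$ does not vanish on $\Tr_P^G((kG)^P)$, and $P$ contains a defect group of $B$.
\end{proof}

\subsection{A linear form of the conjecture}

Let $Z\leq\z(G)$ be a $p$-subgroup. We consider chains of $p$-subgroups $\sigma=\{Z=D_0<\dots<D_n\}$, of length $|\sigma|=n$. As permitted by \cite[Proposition 6.10]{Spa17}, we only use \emph{normal} chains, in which each $D_i$ is normal in $D_n$. For a block $B$ of $G$, let $\C^d(B,Z)$ be the set of pairs $(\sigma,\vartheta)$ with $\vartheta\in\irr(G_\sigma)$, $d(\vartheta)=d$ and $\bl(\vartheta)^G=B$. The subsets $\C^d(B,Z)_+$ and $\C^d(B,Z)_-$ consist of the pairs with $|\sigma|$ even and odd respectively.

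\begin{conj}[{Character Triple Conjecture, \cite[Conjecture 6.3]{Spa17}}]\label{conj}
Suppose that $d(B)>v(Z)$ and $G\unlhd A$. Then there is an $\n_A(Z)_B$-equivariant bijection $\C^d(B,Z)_+/G\to\C^d(B,Z)_-/G$ such that
\[(A_{\sigma,\vartheta},G_\sigma,\vartheta)\sim_G(A_{\rho,\chi},G_\rho,\chi)\]
whenever the orbit of $(\sigma,\vartheta)$ is mapped to that of $(\rho,\chi)$.
\end{conj}

We say that the conjecture holds for $(B,Z,d)$ if this is true for every $A$.

If $A$ acts on a finite group $X$, define an element of the Burnside ring of $A$ by
\[\St_A(X)=\sum_\sigma(-1)^{|\sigma|}[A/A_\sigma],\]
where $\sigma$ runs over the $A$-orbits of normal $p$-chains of $X$ starting at $1$. It is determined by its marks, that is, its numbers of $T$-fixed points for $T\leq A$. For a $T$-invariant $p$-subgroup $P$ of $X$, let $\mu_T(P)$ be the M\"obius number of the lattice of $T$-invariant subgroups of $P$. Crapo's formula \cite{Cra66} states that, for any element $x$ of a finite lattice,
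\begin{equation}\label{eq:crapo}
\mu(\hat0,\hat1)=\sum_{y\leq y'}\mu(\hat0,y)\,\mu(y',\hat1),\qquad\text{$y$ and $y'$ complements of $x$}.
\end{equation}
Taking $x=\Phi(P)$ shows that $\mu_T(P)=0$ unless $P$ is elementary abelian. The same applies to the lattice of $T$-invariant normal subgroups of $P$. Since M\"obius numbers are alternating counts of chains, the mark of $\St_A(X)$ at $T$ is $\sum_P\mu_T(P)$, and $\St_A(X)$ may be computed from elementary abelian chains alone. This mark is minus the reduced Euler characteristic of the poset of non-trivial $T$-invariant $p$-subgroups. Hence $\St_A(X)=0$ if $\Op_p(X)\neq1$, by the contraction $P\leq P\Op_p(X)\geq\Op_p(X)$. Also, $\St_A(X)=\St_A(X/Y)$ for every $A$-invariant central $p'$-subgroup $Y$.

Now let $Z,G\unlhd A$, and let $t$ be a variable. In the free $\mathbb Q[t]$-module on the types of $(A,G)$-pairs, put
\[F(H)=\sum_\vartheta t^{d(\vartheta)}\,[\text{type of }(H,\vartheta)]\qquad(H\leq A).\]
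The sum is over all $\vartheta$ such that $(H,\vartheta)$ is an $(A,G)$-pair, and it may be empty. Let $F^B(H)$ be the part of $F(H)$ whose types lie over $B$. These are class functions of $H$, so they extend linearly to the Burnside ring. Define $\Delta$ and its coefficients by
\[\Delta(A,G,Z,B)=F^B(\St_A(G/Z))=\sum_d\Delta_d(A,G,Z,B)\,t^d.\]

The $G$-orbit of a pair $(\sigma,\vartheta)\in\C^d(B,Z)$ has stabiliser $J=GA_{\sigma,\vartheta}$. The pair $(A_{\sigma,\vartheta},\vartheta)$ is a local $(J,G)$-pair, with $Q$ the last term of $\sigma$. If it has type $\ft$, we call $(J,\ft)$ the \emph{label} of the orbit. Let $n_d(J,\ft)$ be the number of orbits with this label, counted with signs $(-1)^{|\sigma|}$.

\begin{prop}\label{prop:linear}
The following are equivalent:
\begin{enumerate}
\item the bijection in Conjecture \ref{conj} exists for $A$ and $(B,Z,d)$;
\item $n_d(J,\ft)=0$ for all labels;
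\item $\Delta_d(I,G,Z,B)=0$ for all $G\leq I\leq A$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem:criterion}, (i) asks for an equivariant bijection preserving labels. The group $A_B$ permutes the labels. The stabiliser of $(J,\ft)$, modulo $J$, acts freely on the orbits with that label. So (i) and (ii) are equivalent. Next,
\[\Delta_d(I,G,Z,B)=\sum_{J\geq I}\sum_\ft n_d(J,\ft)\,[\ft|_I],\]
where $\ft|_I$ is obtained by restricting $\alpha$, $\zeta$ and $\omega^*$. Thus (ii) implies (iii). If (ii) fails, then so does (iii), with $I$ maximal among the groups $J$ for which some $n_d(J,\ft)$ is non-zero.
\end{proof}

From now on we fix integers $e,h\geq0$.

\begin{defin}\label{def:counter}
A \emph{counterexample} is a tuple $(A,G,Z,B)$ as above such that $d(B)>v(Z)$ and $\Delta_d(A,G,Z,B)\neq0$ for some $d$ with
\[d-v(Z)\leq e\qquad\text{and}\qquad d(B)-d\leq h.\]
\end{defin}

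In a counterexample, $B$ is $A$-invariant and $Z=\Op_p(G)$.

\section{Descent to a normal subgroup}\label{sec:normal}

\subsection{Clifford theory of types}

If $\varphi$ is an irreducible character of a normal subgroup of $H$ contained in $G$, we write $F(H\mid\varphi)$ for the part of $F(H)$ given by the characters over $\varphi$, and similarly for $F^B$. Parts (i) and (ii) below are versions of \cite[Proposition 2.8 and Lemma 2.9]{Ros22}. Part (iii) will control defects and heights.

\begin{lem}\label{lem:clifford}
Let $G\unlhd A$.
\begin{enumerate}
\item If $M_0\unlhd H\leq A$ and $M_0\leq G$, then $F(H)=\sum_\varphi F(H_\varphi\mid\varphi)$, where $\varphi$ runs over the $H$-orbits on $\irr(M_0)$.
\item Let $N\unlhd J\leq A$ with $N\leq G$, and let $(H,\varphi)$ be a $(J,N)$-pair of type $\ft$. Then $F(H\mid\varphi)=t^{d(\varphi)}\Lambda(J,N,\ft)$, where $\Lambda(J,N,\ft)$ does not otherwise depend on $(H,\varphi)$.
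\item In (ii), suppose that $(H,\varphi)$ is local and $\ft$ lies over the block $c$ of $N$. If $\vartheta$ contributes to $F^B(H\mid\varphi)$, then
\[0\leq d(\vartheta)-d(\varphi)\leq d(B)-d(c).\]
\end{enumerate}
\end{lem}

\begin{proof}
Put $M=H\cap G$.

(i) We may assume that $A=GH$ and $\ce_A(G)\leq H$, since otherwise all terms vanish. An $H$-invariant character of $M$ over $\varphi$ can exist only if $H=MH_\varphi$, that is, $A=GH_\varphi$. In that case the Clifford correspondence matches these characters with the $H_\varphi$-invariant characters of $M_\varphi$ over $\varphi$, and it preserves defects. Let $\cP$ be associated with such a character of $M$. The action of $H_\varphi$ on the $\varphi$-isotypic component is associated with the Clifford correspondent, and has the same $\alpha$ and $\zeta$. It also has the same $\omega$, because the elements of $H\setminus H_\varphi$ map this component to other components.

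(ii) We may assume that $A=GJ$ and $\ce_A(G)\leq J$, since otherwise $F(H\mid\varphi)=0$. Then $A=GH$ and $\ce_A(G)\leq\ce_J(N)\leq H$. Let $J_0=J\cap G=NM$. Fix a representative $(\alpha,\zeta,\omega^*)$ of $\ft$, and a projective representation $\cP$ associated with $\varphi$ that gives it.

The characters $\vartheta\in\irr(M\mid\varphi)$ are afforded by the products $\cQ_0\otimes\cP_M$, where $\cQ_0$ runs over the irreducible projective representations of $J_0/N$ with factor set $\alpha^{-1}$. We have
\begin{equation}\label{eq:shift}
d(\vartheta)-d(\varphi)=v(J_0/N)-v(\deg\cQ_0)\geq0.
\end{equation}
Form the finite central extension of $J/N$ defined by $\alpha^{-1}$, and regard $\cQ_0$ as a representation of the preimage of $J_0/N$. Then $\vartheta$ is $H$-invariant exactly when this representation is invariant in the extension. If so, an associated projective representation gives an extension $\cQ$ of $\cQ_0$ to $J/N$, with entries in $\cO$ and factor set $\beta\alpha^{-1}$, where $\beta$ is a $\bU$-valued factor set of $J/J_0=A/G$. The choice of $\cQ$ does not involve $(H,\varphi)$.

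Now $\cQ\otimes\cP$ is associated with $\vartheta$ and has factor set $\beta$. Its scalar at $x\in\ce_A(G)$ is $\zeta(x)\cQ(x)_{11}$. Its scalar at a $G$-orbit $C$ is
\begin{equation}\label{eq:sum}
\sum_{C'\subseteq C\cap J}\omega(C')\,\cQ(C')_{11},
\end{equation}
where $C'$ runs over $N$-orbits. Together with \eqref{eq:shift}, this proves (ii).

(iii) Choose a class $C$ of $G$ with $\lambda_B(C^+)\neq0$ and $v(\ce_G(x))=d(B)$ for $x\in C$. Since $\bl(\vartheta)^G=B$, there is a class $C_0\subseteq C$ of $J_0$ such that $(C_0\cap M)^+$ acts in $\cQ\otimes\cP$ as a unit $u$ of $\cO$. As in \eqref{eq:sum}, some $N$-orbit $x^N\subseteq C_0$ has $\omega^*(x^N)\neq0$. Lemma \ref{lem:orbits} gives $v(\ce_N(x))\geq d(c)$.

The class $C_0$ consists of $r=|J_0:N\ce_{J_0}(x)|$ orbits of $N$, which $M$ permutes transitively. Taking traces, we get $u\deg\cQ=r\,\omega(x^N)\operatorname{tr}\cQ(x)$. Hence $v(\deg\cQ)\geq v(r)$, and \eqref{eq:shift} yields
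\[d(\vartheta)-d(\varphi)\leq v(\ce_{J_0}(x))-v(\ce_N(x))\leq d(B)-d(c).\qedhere\]
\end{proof}

\begin{lem}\label{lem:transfer}
Suppose that $\Delta_d(A,G,Z,B)\neq0$ and
\[\St_A(G/Z)=\sum_i\pm\Ind_{A_i}^A\St_{A_i}(N_i/Z_i),\]
where $N_i\leq G$, $Z_i\leq\z(N_i)$ is a $p$-group, and $Z_i,N_i\unlhd A_i\leq A$. Then there are an index $i$, a group $N_i\leq I\leq A_i$, a block $c$ of $N_i$ and an integer $d'$ with
\[\Delta_{d'}(I,N_i,Z_i,c)\neq0\qquad\text{and}\qquad 0\leq d-d'\leq d(B)-d(c).\]
Moreover, there are $(\varrho,\varphi)\in\C^{d'}(c,Z_i)$ and $\vartheta\in\irr(G\cap(A_i)_{\varrho,\varphi}\mid\varphi)$ with $d(\vartheta)=d$ and $\bl(\vartheta)^G=B$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:clifford}(i), the value of $F^B$ on the $i$th induced element is
\[\sum(-1)^{|\varrho|}F^B((A_i)_{\varrho,\varphi}\mid\varphi),\]
summed over the $A_i$-orbits of pairs $(\varrho,\varphi)$, where $\varrho$ is a chain of $N_i$ starting at $Z_i$ and $\varphi\in\irr((N_i)_\varrho)$. Group these pairs by block $c$, defect $d'$ and label. By Lemma \ref{lem:clifford}(ii), the sum becomes the part over $B$ of
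\[\sum_{c,\,d',\,(J,\ft)}\frac{n_{d'}(J,\ft)}{|A_i:J|}\,t^{d'}\Lambda(J,N_i,\ft),\]
where $n_{d'}$ counts $N_i$-orbits in $\C^{d'}(c,Z_i)$. For some $i$, one of these summands has a non-zero coefficient of $t^d$ over $B$. It provides $(\varrho,\varphi)$ and $\vartheta$, and it has $n_{d'}(J,\ft)\neq0$. Apply Proposition \ref{prop:linear} and Lemma \ref{lem:clifford}(iii).
\end{proof}

\subsection{Product chains}

The following identity is a Burnside ring form, for a normal subgroup, of Dade's reduction to product chains \cite[Theorem 4.3]{Dad94}.

\begin{lem}\label{lem:chains}
Let $A$ act on a finite group $X$ and stabilise $Y\unlhd X$. Then
\[\St_A(X)=\sum_\upsilon(-1)^{|\upsilon|}\Ind_{A_\upsilon}^A\St_{A_\upsilon}(\ce_Y(U)),\]
where $\upsilon$ runs over the $A$-orbits of elementary abelian $p$-chains of $X$ that start at $1$ and whose last term $U$ satisfies $U\cap Y=1$.
\end{lem}

\begin{proof}
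The mark of the right side at $T$ is $\sum\mu_T(U)\mu_T(V)$, summed over the $T$-invariant elementary abelian $p$-subgroups $U$ and $V$ with $U\cap Y=1$ and $V\leq\ce_Y(U)$. Collect the terms with a given product $P=U\times V$. Then $V=P\cap Y$, and $U$ runs over the $T$-invariant complements of $V$ in $P$. These complements are pairwise incomparable, and each interval $[U,P]$ of $T$-invariant subgroups is isomorphic to $[1,V]$. By \eqref{eq:crapo} the terms add up to $\mu_T(P)$.
\end{proof}

\begin{theo}\label{thm:descent}
Let $(A,G,Z,B)$ be a counterexample and $D$ a defect group of $B$. Let $Z\leq N\leq G$ with $N\unlhd A$ and $D\cap N>Z$. Then there is a counterexample $(I,\n_N(U),Z,c)$ such that
\begin{enumerate}
\item $U\leq G$, $U\cap N=Z$, $U/Z$ is an elementary abelian $p$-group, and $I\leq\n_A(U)$;
\item a defect group of $c$ is $G$-conjugate to a subgroup of $D\cap N$.
\end{enumerate}
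\end{theo}

\begin{proof}
If $U\cap N=Z$, then $N_U:=\n_N(U)$ is the preimage of $\ce_{N/Z}(U/Z)$. Apply Lemma \ref{lem:chains} to $N/Z\unlhd G/Z$, and then Lemma \ref{lem:transfer}. We obtain $U$ and $I$ as in (i), a block $c$ of $N_U$ and an integer $d'$ with $\Delta_{d'}(I,N_U,Z,c)\neq0$, $d'-v(Z)\leq e$ and $d(c)-d'\leq h$. It remains to prove (ii) and that $d(c)>v(Z)$.

Let $(\varrho,\varphi)$ and $\vartheta$ be as in Lemma \ref{lem:transfer}, and let $H=A_{\upsilon,\varrho,\varphi}$. Since $N\cap A_\upsilon=N_U$, we have $H\cap N=(N_U)_\varrho$. Let $f\in kN$ be the sum of the blocks covered by $B$. Then
\[1=\lambda_B(f)=\lambda_\vartheta(f|_H)=\lambda_\varphi(f|_H)=\lambda_c(f|_{N_U}).\]
The orbits of $U$ on $N_U$ by conjugation are cosets of subgroups of $Z$. So $f|_{N_U}-\Br_U(f)$ lies in the nilpotent ideal $J(kZ)kN_U$, and $\lambda_c(\Br_U(f))=1$. The blocks that are not $U$-invariant contribute nothing to $\Br_U(f)$. Therefore $\lambda_c(\Br_U(b))=1$ for some $U$-invariant block $b$ of $N$ covered by $B$.

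Regard $b$ as a block of $NU$. The unique block $c_1$ of $N_UU=\n_{NU}(U)$ covering $c$ satisfies $c_1^{NU}=b$. Choose a defect group $R$ of $c_1$ such that $Q=R\cap N_U$ is a defect group of $c$. As $U\leq R$, we have $R=UQ$. The group $R$ lies in a defect group of the block $b$ of $NU$, so $Q$ lies in a defect group of the block $b$ of $N$. This proves (ii).

If $Q=Z$, then $R=U$. By Brauer's First Main Theorem, $U$ is then a defect group of the block $b$ of $NU$. So $U\cap N=Z$ is a defect group of the block $b$ of $N$, contrary to $D\cap N>Z$.
\end{proof}

\begin{lem}\label{lem:derived}
Let $(A,G,Z,B)$ be a counterexample with defect group $D$, and suppose that $G/\z(G)$ is non-abelian simple. Let $X=[G,G]$. Then there is a counterexample $(I,X,\Op_p(X),c)$ with a defect group $Q$ such that $Q/\Op_p(X)\cong D/Z$.
\end{lem}

\begin{proof}
We have $G=X\z(G)$ and $\Op_p(X)=Z\cap X$. Both $\St_A(G/Z)$ and $\St_A(X/\Op_p(X))$ equal $\St_A(G/\z(G))$, so Lemma \ref{lem:transfer} applies with one summand. The character $\vartheta$ that it provides is an extension of $\varphi$ to $X_\varrho\z(G)$. Hence $d-v(Z)=d'-v(\Op_p(X))$. The classes of $X$ are classes of $G$, so $B$ covers $c$ and we may take $D=QZ$. The claim follows.
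\end{proof}

\section{Central products}\label{sec:products}

Wreath products were treated by Eaton and H\"ofling \cite{EH02} for Dade's conjectures, and by Sp\"ath \cite[Theorem 7.2]{Spa17} for powers of a universal covering group. We also use tensor induction, but need central products whose factors may not be perfect.

\begin{prop}\label{prop:product}
Let $(A,L,Z,c)$ be a counterexample, and let $Z\leq W\leq\z(L)$ with $W\unlhd A$. Suppose that $L/W=L_1/W\times\dots\times L_n/W$, where the groups $L_i>W$ commute pairwise and are permuted by $A$. Then, for some $i$, there is a counterexample $(A',L_i,Z,c')$ such that a defect group of $c'$ lies in a defect group of $c$.
\end{prop}

\begin{proof}
Since $Z=\Op_p(L)$, the group $W/Z$ has order prime to $p$. We use induction on $n$.

\emph{Step 1: reduction to a transitive action.} Suppose that $A$ has several orbits on the factors. For one of them, the product $N$ of its members meets a defect group of $c$ in more than $Z$. Theorem \ref{thm:descent} gives a counterexample $(I,\n_N(U),Z,c')$. Let $V/W$ be the projection of $U$ to $N/W$, which is an abelian $p$-group. As $W/Z$ is a central $p'$-group, $\n_N(U)/W=\ce_{N/W}(V/W)$. The Sylow $p$-subgroup of $V$ is therefore normal in $\n_N(U)$, so it equals $Z$. Thus $V=W$ and $\n_N(U)=N$, and induction applies.

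We now assume that $A$ is transitive. Let $A_1=\n_A(L_1)$, and choose $a_i\in A$ with $L_i=a_iL_1a_i^{-1}$ and $a_1=1$. The blocks $c_i$ of $L_i$ covered by $c$ are $A$-conjugate, so their defect groups strictly contain $Z$. We show that $(A_1,L_1,Z,c_1)$ is a counterexample.

\emph{Step 2: chains.} Let $\sigma$ run over representatives of the $A_1$-stable $L_1$-orbits of chains of $L_1$ starting at $Z$. Let $H(\sigma)$ be the stabiliser in $A$ of the family $(a_i\sigma a_i^{-1})_i$, where $A$ also permutes the indices. Then $A=LH(\sigma)$. We claim that
\begin{equation}\label{eq:tensor}
\Delta(A,L,Z,c)=\sum_\sigma(-1)^{|\sigma|}F^c(H(\sigma)).
\end{equation}
The function $F$ vanishes on subgroups that do not supplement $L$. In a Burnside ring element, the coefficients of the supplements are determined by the marks at supplements. So it is enough to compare the marks of $\St_A(L/W)$ and $\sum(-1)^{|\sigma|}[A/H(\sigma)]$ at a subgroup $T$ with $LT=A$.

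Sending a $p$-subgroup of $L/W$ to the product of its projections is an order-preserving closure operator. It retracts the poset of non-trivial $T$-invariant $p$-subgroups of $L/W$ onto a copy of the poset of non-trivial $(T\cap A_1)$-invariant $p$-subgroups of $L_1/W$. Thus the first mark is the alternating count of the $(T\cap A_1)$-fixed chains of $L_1$. So is the second: a $T$-fixed family is determined by its first member, and every $(T\cap A_1)$-fixed chain lies in an $A_1$-stable $L_1$-orbit. This proves \eqref{eq:tensor}.

Fix $\sigma$, and write $H=H(\sigma)$, $H_1=(A_1)_\sigma$ and $M_1=(L_1)_\sigma$. The group $H\cap L$ is the central product of the groups $a_iM_1a_i^{-1}$. Its $H$-invariant irreducible characters $\vartheta$ are the products of the $a_i$-conjugates of an $H_1$-invariant $\vartheta_1\in\irr(M_1)$ lying over an $A$-invariant $\nu\in\irr(W)$. The type of $(H_1,\vartheta_1)$ determines $\nu$. We have
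\begin{equation}\label{eq:defects}
d(\vartheta)-v(Z)=n\,(d(\vartheta_1)-v(Z)),\qquad d(c)-v(Z)=n\,(d(c_1)-v(Z)).
\end{equation}
The classes of $L_1$ are classes of $L$, so $\bl(\vartheta)^L$ covers $\bl(\vartheta_1)^{L_1}$. We may thus restrict attention to the $\vartheta_1$ with $\bl(\vartheta_1)^{L_1}=c_1$. It suffices to prove that the $(A_1,L_1)$-type of $(H_1,\vartheta_1)$ then determines the $(A,L)$-type of $(H,\vartheta)$. Indeed, \eqref{eq:tensor} will express each non-zero coefficient of $\Delta(A,L,Z,c)$ as a linear image of a coefficient of $\Delta(A_1,L_1,Z,c_1)$, and \eqref{eq:defects} gives the bounds in Definition \ref{def:counter}.

\emph{Step 3: the factor set and the scalars.} Let $\cP$ be associated with $\vartheta_1$, with data $(\alpha,\zeta,\omega_1^*)$. Let $\wh A_1$ be the central extension of $A_1$ by $\bU$ defined by $\alpha$. Then $\wh\cP(x,s)=s\cP(x)$ is a representation of the preimage $\wh H_1$ of $H_1$. The group
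\[K=\{(x,\zeta(x)^{-1})\mid x\in\ce_{A_1}(L_1)\}\]
is the kernel of $\wh\cP$ on the preimage of $\ce_{A_1}(L_1)$. It is normalised by $\wh H_1$ and centralised by $L_1\times1$, so it is normal in $\wh A_1$. The quotient $\Gamma_1=\wh A_1/K$ is a central extension of $\overline A_1=A_1/\ce_{A_1}(L_1)$ by $\bU$. The map $j:L_1\to\Gamma_1$, $l\mapsto(l,1)K$, is an $\overline A_1$-equivariant homomorphism, and $j(w)=\nu(w)$ for $w\in W$.

Let $\Gamma$ be the quotient of $\Gamma_1\wr S_n$ by $\{(s_i)\in\bU^n\mid\prod s_i=1\}$. It is a central extension of $\overline A_1\wr S_n$ by $\bU$. The elements $a_i$ define a homomorphism $A\to\overline A_1\wr S_n$ and an epimorphism $L_1^n\to L$. Let $\wh A$ be the pull-back of $\Gamma$ to $A$. Since $\nu$ is $A$-invariant, $j^n:L_1^n\to\Gamma$ factors through $L$. This gives an embedding $\iota:L\to\wh A$ over $L$, with normal image. Choose a section $x\mapsto\hat x$ of $\wh A\to A$ with $\hat1=1$ and $\wh{xl}=\hat x\,\iota(l)$ for $l\in L$. All of this depends only on $\alpha$ and $\zeta$.

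The preimage of $H$ in $\wh A$ acts through $\wh\cP^{\otimes n}$, with $S_n$ permuting the tensor factors. Then $\cR(x)=\wh\cP^{\otimes n}(\hat x)$ is a projective representation of $H$ associated with $\vartheta$. Its factor set is that of the section. For $x\in\ce_A(L)$, its scalar is the image of $\hat x$ in $\bU\leq\Gamma$. Both are determined by $\alpha$ and $\zeta$.

\emph{Step 4: orbit sums.} Let $\omega$ denote the orbit sums of $\cR$, and let $C=x^L$ with $x\in A$. The pair $(H,\vartheta)$ is local, as one sees from the product of the last terms of the chains $a_i\sigma a_i^{-1}$. A defect group of $\bl(\vartheta)^L$ meets each $L_i$ in a subgroup not contained in $W$. So, by Lemma \ref{lem:orbits}, $\omega^*(C)=0$ unless $x$ normalises every $L_i$. Also $\omega^*(C)=0$ if $Cz=C$ for some $1\neq z\in Z$, because the sum of the values of $\nu$ on $\langle z\rangle$ is zero in $k$. Assume that neither case occurs.

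Put $x_i=a_i^{-1}xa_i$. The image of $\hat x$ in $\Gamma$ is $s\cdot((x_1,1),\dots,(x_n,1))$ for some $s\in\bU$ determined by the section. For $l=(l_i)\in L_1^n$, we have $x^l\in H$ exactly when all $x_i^{l_i}$ lie in $H_1$. In that case $\cR(x^l)=s\bigotimes_i\cP(x_i^{l_i})$. Summing over $l$ gives
\[m\,\omega(C)=s\prod_i\omega_1(x_i^{L_1}),\]
where $m$ is the index of $\ce_{L_1}(x)\times\dots\times\ce_{L_n}(x)$ in the stabiliser of $x$ in $L_1\times\dots\times L_n$. The map $(l_i)\mapsto([x,l_i])$ is a homomorphism from this stabiliser to $W^n$, with image of order $m$. If $p\mid m$, then some $[x,l_i]$ is a non-trivial element $z\in Z$, and $Cz=C$. We have excluded this. So $p\nmid m$, and $\omega_1^*$ determines $\omega^*(C)$.
\end{proof}

\section{Non-stable blocks and blocks of central defect}\label{sec:fong}

The two reductions in this section correspond to those in \cite{Rob02} and \cite[Sections 5.1--5.2]{Ros24}. We need them with control of the defect groups, so we give proofs.

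\begin{prop}\label{prop:reynolds}
Let $(A,G,Z,B)$ be a counterexample, let $N\leq G$ be normal in $A$, and let $b$ be a block of $N$ covered by $B$. Let $B'$ be the Fong--Reynolds correspondent of $B$ in $G_b$. Then $(A_b,G_b,Z,B')$ is a counterexample.
\end{prop}

\begin{proof}
We have $A=GA_b$, and $B$ and $B'$ have a common defect group \cite[Theorem 9.14]{Nav98}. Let $(\sigma,\vartheta)\in\C^d(B,Z)$, let $U$ be the last term of $\sigma$, and let $\varphi\in\irr(\ce_N(U))$ lie under $\vartheta$. If $f$ is the sum of the $G$-conjugates of $b$, then $\lambda_\varphi(\Br_U(f))=1$. Hence there is a unique $U$-invariant conjugate $b'$ of $b$ with $\lambda_\varphi(\Br_U(b'))=1$. The assignment $(\sigma,\varphi)\mapsto b'$ is $A$-equivariant. By Lemma \ref{lem:clifford}(i),
\[\Delta(A,G,Z,B)=\sum(-1)^{|\sigma|}F^B(A_{\sigma,\varphi}\mid\varphi),\]
summed over the $A_b$-orbits of pairs $(\sigma,\varphi)$ with $U\leq G_b$ and $\lambda_\varphi(\Br_U(b))=1$. For these pairs $A_{\sigma,\varphi}\leq A_b$.

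The same argument writes $\Delta(A_b,G_b,Z,B')$ as the same sum, with $(A_b,G_b)$-types over $B'$ in place of $(A,G)$-types over $B$. The $(A_b,G_b)$-type of a pair determines its $(A,G)$-type: keep $\alpha$, restrict $\zeta$, and add the values of $\omega^*$ over the $G_b$-orbits in each $G$-orbit. The $(A_b,G_b)$-types occurring over these $\varphi$ lie over blocks covering $b$, and $B'$ is the only such block that induces to $B$. So $\Delta_d(A,G,Z,B)$ is a linear image of $\Delta_d(A_b,G_b,Z,B')$.
\end{proof}

\begin{theo}[{Rossi, \cite[Corollary 3.2]{Ros24}}]\label{thm:nilpotent}
Let $L\unlhd A$, and let $b$ be a nilpotent block of $L$ with defect group $U$ and Brauer correspondent $b_0$. There is a defect-preserving $\n_A(U)_b$-equivariant bijection $\Psi:\irr(b)\to\irr(b_0)$ such that
\[(A_\varphi,L,\varphi)\sim_L(\n_A(U)_\varphi,\n_L(U),\Psi(\varphi))\qquad\text{for all }\varphi\in\irr(b).\]
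\end{theo}

\begin{prop}\label{prop:fong}
Let $(A,G,Z,B)$ be a counterexample with defect group $D$. Let $Z\leq K\leq G$ with $K\unlhd A$, and suppose that $B$ covers an $A$-invariant block $b$ of $K$ with defect group $Z$. Then there is a counterexample $(\wt A,\wt G,\wt Z,\wt B)$ such that
\begin{enumerate}
\item $\wt G$ is a central extension of $G/K$ by a cyclic group $W$ with Sylow $p$-subgroup $\wt Z$;
\item a defect group $\wt D$ of $\wt B$ has image $DK/K$, so that $\wt D/\wt Z\cong D/Z$;
\item if $Z\leq D_0\leq D$ and $D_0$ is abelian, then the preimage of $D_0K/K$ in $\wt G$ is abelian.
\end{enumerate}
\end{prop}

\begin{proof}
Let $L/K$ be a $p$-subgroup of $G/K$. Then $b$ is a block of $L$, and it is nilpotent by \cite[Theorem 2]{Cab87}. Its defect groups $U$ satisfy $KU=L$ and $K\cap U=Z$, so they are all $K$-conjugate. Comparing orders, a $p$-subgroup $U\geq Z$ of $G$ has $\Br_U(b)\neq0$ if and only if it is a defect group of the block $b$ of $KU$. Call such a subgroup \emph{admissible}.

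\emph{Step 1: we show that $\Delta(A,G,Z,B)=F^B(\St_A(G/K))$.} If $F^B(A_\sigma)\neq0$, then the last term $U$ of $\sigma$ is admissible. By the previous paragraph, reduction modulo $K$ gives a length-preserving bijection $\sigma\mapsto\bar\sigma$ from the $A$-orbits of chains with admissible last term to the $A$-orbits of chains of $G/K$. Moreover $A_\sigma=\n_{A_{\bar\sigma}}(U)$ and $A_{\bar\sigma}=KA_\sigma$.

Let $L=KU$. The characters in $F^B(A_{\bar\sigma})$ lie over the block $b$ of $L$, and those in $F^B(A_\sigma)$ lie over its Brauer correspondent $b_0=\Br_U(b)$. Expand these two elements by Lemma \ref{lem:clifford}(i) with respect to $L$ and $\n_L(U)$. By Theorem \ref{thm:nilpotent} for $L\unlhd A_{\bar\sigma}$ and Lemmas \ref{lem:criterion} and \ref{lem:clifford}(ii), the terms for $\varphi$ and $\Psi(\varphi)$ agree. Hence $F^B(A_\sigma)=F^B(A_{\bar\sigma})$.

\emph{Step 2: passage to a central extension.} The characters $\theta$ in the block $b$ of $K$ have defect $v(Z)$ and are determined by their restrictions to $Z$ \cite[Theorem 9.12]{Nav98}. In particular they are $G$-invariant. So each character contributing to $F^B(A_{\bar\sigma})$ lies over a unique $\theta$, and this $\theta$ is $A$-invariant. Choose $d$ as in Definition \ref{def:counter}, and fix $\theta$ whose total contribution to $\Delta_d(A,G,Z,B)$ is non-zero.

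Let $\cT$ be a projective representation of $A$ over $\cO$ associated with $\theta$, whose factor set $\gamma$ has values in a finite group $W\leq\bU$. Let $\wt A$ be the central extension of $A/K$ by $W$ defined by $\gamma^{-1}$. Write $\tilde x=(xK,1)$, write $\wt H$ for the preimage of $H/K$, and let $\iota$ be the inclusion character of $W$.

For $H=A_{\bar\sigma}$, the formula $\cP(x)=\cT(x)\otimes\wt\cP(\tilde x)$ matches the $(A,G)$-pairs $(H,\vartheta)$ over $\theta$ with the $(\wt A,\wt G)$-pairs $(\wt H,\wt\vartheta)$ over $\iota$. Here $d(\vartheta)-v(Z)=d(\wt\vartheta)-v(\wt Z)$. We check that the type of the second pair determines that of the first. The factor sets agree on $A/G=\wt A/\wt G$. If $x\in\ce_A(G)$, then $\cT(x)$ is scalar, so $\gamma(x,g)=\gamma(g,x)$ for $g\in G$. Thus $\tilde x$ centralises $\wt G$, and $\zeta(x)=\cT(x)_{11}\wt\zeta(\tilde x)$. For a $G$-orbit $C$, define $f_C:\wt A\to\cO$ by
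\[f_C(xK,s)\,I=s^{-1}\sum_{y\in C\cap xK}\cT(y).\]
The sum is scalar because $C\cap xK$ is $K$-stable. If $\cT(g)\cT(y)\cT(g)^{-1}=\kappa\,\cT(gyg^{-1})$, then $\tilde g\tilde y\tilde g^{-1}=(gyg^{-1}K,\kappa^{-1})$. It follows that $f_C$ is constant on $\wt G$-orbits. Hence $W$ permutes the $\wt G$-orbits in its support freely. If the $\wt C_j$ represent the $W$-orbits, then
\begin{equation}\label{eq:fong}
\omega(C)=\sum_jf_C(\wt C_j)\,\wt\omega(\wt C_j).
\end{equation}
This proves the assertion about types.

\emph{Step 3: blocks.} Let $S=k[K/Z]\bar b$, where $\bar b$ is the image of $b$. It is a full matrix algebra, with representation $\cT_K^*$. Let $\epsilon$ be the primitive idempotent of $k[W/\wt Z]$ belonging to $\iota^*$. The map $x\mapsto\cT(x)^*\otimes\tilde x\epsilon$ defines a $G$-equivariant algebra homomorphism
\[k[G/Z]\bar b\longrightarrow S\otimes k[\wt G/\wt Z]\epsilon.\]
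It is surjective, and hence bijective by dimension. The blocks of a group correspond to those of its quotient by a central $p$-subgroup, compatibly with defect groups \cite[Theorem 9.10]{Nav98}. So $B$ corresponds to one block $\wt B$ of $\wt G$. By \eqref{eq:fong} for $C\subseteq G$, the type of $(H,\vartheta)$ lies over $B$ exactly when that of $(\wt H,\wt\vartheta)$ lies over $\wt B$. Steps 1 and 2 now give
\[\Delta_{d-v(Z)+v(\wt Z)}(\wt A,\wt G,\wt Z,\wt B)\neq0.\]

Both tensor factors are $p$-permutation modules for $G$, so the Brauer construction commutes with the tensor product \cite[\S\S27--28]{The95}. Therefore a $p$-subgroup $U\geq Z$ lies in a defect group of $B$ if and only if $U$ is admissible and $UK/K$ lies in the image of a defect group of $\wt B$. Every $p$-subgroup of $G/K$ is the image of an admissible subgroup. This proves (ii), and shows that $(\wt A,\wt G,\wt Z,\wt B)$ is a counterexample.

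In (iii), $D_0$ is admissible, so $b$ is a nilpotent block of $KD_0$ with abelian defect group. All its characters have height zero \cite{BP80}, so those over $\theta$ are extensions of $\theta$. Consequently, all irreducible characters over $\iota$ of the preimage of $D_0K/K$ are linear. The derived subgroup of this preimage lies in $W$, and $\iota$ is faithful. So the preimage is abelian.
\end{proof}

\section{The reduction}\label{sec:reduction}

\subsection{Components}

\begin{prop}\label{prop:component}
Let $(A,G,Z,B)$ be a counterexample with defect group $D$. Let $X$ be a component of $G$ with $D\cap X\nleq Z$, and put $S=X/\z(X)$. Then there is a counterexample $(A',L,Z,c)$ such that
\begin{enumerate}
\item $L$ is a central extension of $\ce_S(E)$ for an elementary abelian $p$-subgroup $E\leq\Aut(S)$, possibly trivial, with $E\cap\Inn(S)=1$;
\item $L\leq G$, and a defect group of $c$ is $G$-conjugate to a subgroup of $D$.
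\end{enumerate}
\end{prop}

\begin{proof}
Let $X_1,\dots,X_n$ be the $A$-conjugates of $X$. Put $N=ZX_1\cdots X_n$ and $W=\z(N)$. Then $N/W\cong S^n$, and $W/Z$ is a $p'$-group because $Z=\Op_p(G)$. Theorem \ref{thm:descent} gives a counterexample $(I,N_U,Z,c_0)$, where $N_U=\n_N(U)$.

Let $W_U=W\cap N_U$. By coprime action, $N_U/W_U\cong\ce_{N/W}(U)$. This is a direct product with one factor for each orbit of $U$ on $\{X_1,\dots,X_n\}$. The factor for the orbit of $X_i$ is isomorphic to $\ce_S(E)$, where $E$ is the group of automorphisms induced by $\n_U(X_i)$ on $X_i/\z(X_i)$. The preimages in $N_U$ of distinct factors commute, since distinct components commute, and $I$ permutes them. Apply Proposition \ref{prop:product} to the non-trivial factors. It gives a counterexample $(A',L,Z,c)$ satisfying (ii), with $L/W_U\cong\ce_S(E)$ for one of these groups $E$.

The group $E$ is an elementary abelian $p$-group. If $E\cap\Inn(S)\neq1$, then $\ce_S(E)$ has a non-trivial central $p$-subgroup. This gives $\Op_p(L)>Z$, which is impossible in a counterexample.
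\end{proof}

\subsection{Proofs of Theorems \ref{thm:A} and \ref{thm:B}}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Suppose that the conjecture fails for $(B,Z,d)$, so that $v(Z)\leq d\leq d(B)$. Put $e=d-v(Z)$ and $h=d(B)-d$. By Proposition \ref{prop:linear}, there is a counterexample $(A,G,Z,B)$.

Consider all counterexamples $(A_1,G_1,Z_1,B_1)$, with defect group $D_1$, such that every non-abelian simple group involved in $G_1$ is involved in $G$, and $D_1/Z_1$ embeds in $D/Z$. Choose one with $|G_1:\z(G_1)|$ minimal.

We claim that $D_1\cap K>Z_1$ whenever $\z(G_1)<K\leq G_1$ and $K\unlhd A_1$. Otherwise $B_1$ covers a block $b$ of $K$ with defect group $Z_1$. Propositions \ref{prop:reynolds} and \ref{prop:fong} then give a counterexample in our collection whose group is a central extension of $(G_1)_b/K$. This contradicts minimality.

We have $\Op_p(G_1)=Z_1$, and the claim shows that $\Op_{p'}(G_1)$ is central. So the Fitting subgroup of $G_1$ is its centre. The group $G_1$ is not abelian, since $D_1>\Op_p(G_1)$, and hence it has components. Apply the claim to the generalised Fitting subgroup, which is the central product of $\z(G_1)$ and the components. We find a component $X$ with $D_1\cap X\nleq Z_1$.

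Proposition \ref{prop:component} now gives a counterexample in our collection whose group $L$ satisfies $|L:\z(L)|\leq|X:\z(X)|$. By minimality, $G_1=X\z(G_1)$. Lemma \ref{lem:derived} gives a counterexample $(I,X,\Op_p(X),c)$ satisfying condition (i) of the theorem. Conditions (ii) and (iii) are the bounds in Definition \ref{def:counter}. By Proposition \ref{prop:linear}, this contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Suppose that $(A,G,Z,B)$ is a counterexample for some $A$, $e$ and $h$.

(i) Apply Proposition \ref{prop:component}, followed by Lemma \ref{lem:derived} if $E=1$. The resulting counterexample shows that $X/\z(X)$ is not $p$-good, a contradiction.

(ii) Let $K=\Op_{p'}(G)Z$. Since $Z$ is central, $\Op_{p'}(G/K)=1$. The principal block of $K$ is $A$-invariant and has defect group $Z$. Proposition \ref{prop:fong} gives a counterexample $(\wt A,\wt G,\wt Z,\wt B)$ whose defect groups are Sylow $p$-subgroups. As $\Op_p(\wt G)=\wt Z$, the group $G/K$ has no subnormal subgroup of order $p$. So it has a $p$-good subnormal subgroup $S$, and $p$ divides $|S|$. The derived subgroup of the preimage of $S$ is a component of $\wt G$ to which (i) applies. This is a contradiction.
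\end{proof}

\subsection{Proof of Corollary \ref{cor:C}}

\begin{proof}
For odd $p$, the conjecture holds for the covering groups of the sporadic groups by \cite[Theorem 9.2 and Proposition 6.8]{Spa17}. Their outer automorphism groups have order at most $2$, so the sporadic groups are $p$-good. Parts (ii) and (iii) follow from Theorem \ref{thm:B}. For (iii), use a minimal subnormal subgroup of $G/\Op_{p'}(G)Z$; this quotient is non-trivial and has no non-trivial normal $p'$-subgroup.

For (i), let $p=2$. Suppose that there is a counterexample $(A,G,Z,B)$ with a subnormal subgroup $X$ as in the statement, and choose one with $|G:\z(G)|$ minimal. Since $D\cap X\z(G)=(D\cap X)Z$, we may assume that $\z(G)\leq X$.

Let $N\leq G$ be normal in $A$. Choose a block $b$ of $N$ covered by $B$ such that $D$ is a defect group of the Fong--Reynolds correspondent. Then $X\cap G_b$ is subnormal in $G_b$ and meets $D$ in $D\cap X$. By Proposition \ref{prop:reynolds} and minimality, $G_b=G$. So $b$ is $A$-invariant.

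Next, there is no $K\unlhd A$ with
\begin{equation}\label{eq:K}
\z(G)<K\leq G,\qquad D\cap K=Z,\qquad D\cap XK=D\cap X.
\end{equation}
Otherwise, apply Proposition \ref{prop:fong}, and let $\wt X$ be the preimage of $XK/K$. The group $\wt D\cap\wt X$ has image $(D\cap X)K/K\neq1$, and it is abelian by part (iii) of that proposition. This contradicts minimality.

For $K=\Op_{p'}(G)Z$, the group $X$ is subnormal of $p'$-index in $XK$, so $D\cap XK=D\cap X$. Hence $\Op_{p'}(G)$ is central, and the Fitting subgroup of $G$ is $\z(G)$. The non-central subnormal subgroup $X$ therefore contains a component $X_1$ of $G$. Let $N$ be the product of $\z(G)$ and the $A$-conjugates of $X_1$.

Let $N_0$ be the product of $\z(G)$ and those conjugates that do not lie in $X$. They centralise $X$ by \cite[(31.4)]{Asc86}, so the subnormal subgroup $XN$ is the central product of $X$ and $N_0$. As $D\cap XN$ is a defect group of a block of $XN$, it equals $(D\cap X)(D\cap N_0)$. If $D\cap N=Z$, then $N$ satisfies \eqref{eq:K}. Thus $D\cap N>Z$.

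The block of $N$ covered by $B$ is $A$-invariant. Its defect group $D\cap N$ is therefore a central product of $Z$ and copies of $D\cap X_1$, and so it is abelian. Theorem \ref{thm:descent} now gives a counterexample with abelian defect groups. But the Character Triple Conjecture holds for all $2$-blocks with abelian defect groups \cite{Ros23}.
\end{proof}

\begin{rmk}\label{rmk:limits}
We end with two limits of Theorem \ref{thm:B}.

First, the groups $\ce_S(E)$ really occur in the alternating sum. For a finite group $H$, let $\delta_d(H)$ be the alternating sum, over the $H$-orbits of chains starting at $1$, of the numbers of characters of defect $d$ of their stabilisers. Let $S$ be a non-abelian simple group satisfying the conjecture, normal of index $p$ in $G$, and let $d\geq2$. In Lemma \ref{lem:chains}, the trivial chain contributes nothing to $\delta_d(G)$: the blocks of $S$ of positive defect cancel, as in Lemma \ref{lem:transfer}, and those of defect zero only give defects at most $1$. Hence
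\[\delta_d(G)=-p\sum_U\delta_{d-1}(\ce_S(U)),\]
where $U$ runs over the classes of complements to $S$ in $G$. To remove the centralisers from Theorem \ref{thm:B}, one would have to deduce the vanishing of the right side from the conjecture for $S$ alone. We do not know how to do this.

Second, for non-principal blocks the relevant simple group need not be a composition factor. Let $H\leq S$, and let $V=\mathbb F_\ell[S/H]$ for a prime $\ell\neq p$. Some linear character of $V$ has stabiliser $H$ in $S$. So every block of $H$ arises from a block of $V\rtimes S$ by the two reductions of Section \ref{sec:fong}.
\end{rmk}

\begin{thebibliography}{MMM00}

\bibitem[Asc86]{Asc86} M. Aschbacher, \emph{Finite Group Theory}, Cambridge University Press, 1986.

\bibitem[BP80]{BP80} M. Brou\'e and L. Puig, A Frobenius theorem for blocks, \emph{Invent. Math.} 56 (1980), 117--128.

\bibitem[Cab87]{Cab87} M. Cabanes, Extensions of $p$-groups and construction of characters, \emph{Comm. Algebra} 15 (1987).

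\bibitem[Che26]{Che26} S. Chen, A reduction theorem for the Alperin--McKay--Navarro conjecture, arXiv:2609.33507.

\bibitem[Cra66]{Cra66} H. Crapo, The M\"obius function of a lattice, \emph{J. Combin. Theory} 1 (1966), 126--131.

\bibitem[Dad92]{Dad92} E. C. Dade, Counting characters in blocks, I, \emph{Invent. Math.} 109 (1992), 187--210.

\bibitem[Dad94]{Dad94} E. C. Dade, Counting characters in blocks, II, \emph{J. Reine Angew. Math.} 448 (1994), 97--190.

\bibitem[EH02]{EH02} C. W. Eaton and B. H\"ofling, Dade's conjecture and wreath products of finite groups, \emph{J. Group Theory} 5 (2002).

\bibitem[ER02]{ER02} C. W. Eaton and G. R. Robinson, On a minimal counterexample to Dade's projective conjecture, \emph{J. Algebra} 249 (2002).

\bibitem[FFZ25]{FFZ25} Z. Feng, Q. Fu and Y. Zhou, A reduction theorem for the blockwise Navarro Alperin weight conjecture via $\mathcal H$-triples, arXiv:2512.15243.

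\bibitem[Nav98]{Nav98} G. Navarro, \emph{Characters and Blocks of Finite Groups}, Cambridge University Press, 1998.

\bibitem[Nav18]{Nav18} G. Navarro, \emph{Character Theory and the McKay Conjecture}, Cambridge University Press, 2018.

\bibitem[NS14]{NS14} G. Navarro and B. Sp\"ath, On Brauer's height zero conjecture, \emph{J. Eur. Math. Soc.} 16 (2014), 695--747.

\bibitem[OAI26]{OAI26} OpenAI, The blockwise Alperin weight conjecture, preprint, September 2026, \url{github.com/openai/math}.

\bibitem[Rob02]{Rob02} G. R. Robinson, Cancellation theorems related to conjectures of Alperin and Dade, \emph{J. Algebra} 249 (2002), 196--219.

\bibitem[Ros22]{Ros22} D. Rossi, Character Triple Conjecture for $p$-solvable groups, \emph{J. Algebra} 595 (2022), 165--193.

\bibitem[Ros23]{Ros23} D. Rossi, The Character Triple Conjecture for maximal defect characters and the prime $2$, arXiv:2307.13809.

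\bibitem[Ros24]{Ros24} D. Rossi, A reduction theorem for the Character Triple Conjecture, arXiv:2402.10632.

\bibitem[Sp\"a13]{Spa13} B. Sp\"ath, A reduction theorem for the blockwise Alperin weight conjecture, \emph{J. Group Theory} 16 (2013), 159--220.

\bibitem[Sp\"a17]{Spa17} B. Sp\"ath, A reduction theorem for Dade's projective conjecture, \emph{J. Eur. Math. Soc.} 19 (2017), 1071--1126.

\bibitem[Th\'e92]{The92} J. Th\'evenaz, Locally determined functions and Alperin's conjecture, \emph{J. London Math. Soc.} 45 (1992), 446--468.

\bibitem[Th\'e95]{The95} J. Th\'evenaz, \emph{$G$-Algebras and Modular Representation Theory}, Oxford University Press, 1995.

\end{thebibliography}

\end{document}
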